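\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Linear Programs with Polynomial Coefficients:\\ A Short Proof that Local Feasibility is Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the entries of a matrix $A$ and a vector $b$ be polynomials in one real variable $\delta$. Bresler, Guo and Polyanskiy showed how to decide in polynomial time whether $A(\delta)x\ge b(\delta)$ is solvable for all $\delta$ near $0$, and how to find a solution made of rational functions. We give a short proof of their theorem, with a better running time. Write $x=p/q$ and require the low-order coefficients of $q$ and of $Ap-bq$ to be nonnegative. After normalizing $q$, this is one ordinary linear program, whose entries are copied from the input. We show that it decides feasibility to the right of $0$. Another $m$ programs of the same size, one for each constraint, produce a solution and an interval on which it is valid.
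\end{abstract}

\tableofcontents

\section{Introduction}

The data of a linear program (LP) often depend on a small parameter, such as a noise level, and one wants a solution for every small value of it. Jeroslow~\cite{Jer73} treated such problems with the simplex method. Bresler, Guo and Polyanskiy~\cite{BGP22} gave a polynomial-time algorithm and used it to find potential functions for probabilistic cellular automata. This paper gives a simpler proof of their algorithmic theorem. We begin with their definitions.

\begin{definition}[1-PLP]
A \emph{one-dimensional polynomial linear program} is a system $A(\delta)x\ge b(\delta)$ of $m$ inequalities in $x\in\R^n$. The entries of $A$ and $b$ are polynomials in $\delta\in\R$ of degree at most $D$, with $L$-bit rational coefficients. We take $m,n,D\ge1$.
\end{definition}

\begin{definition}[Local feasibility]
A 1-PLP is \emph{locally feasible} if it has a solution at each $\delta$ in some neighborhood of $0$. It is \emph{locally infeasible} if it has no solution at any $\delta$ in some neighborhood of $0$.
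\end{definition}

\subsection{Results}

Let $\LP(\alpha,\beta,L)$ be the time needed to solve an ordinary LP with $\alpha$ variables, $\beta$ constraints and $L$-bit entries.

\begin{theorem}[Local feasibility in polynomial time]\label{thm:main}
Local feasibility and local infeasibility of a 1-PLP can be decided in time $O\big(\LP(O(n^2D),O(nmD),L)\big)$. For a locally feasible 1-PLP, one can compute in time
\[
O\big(m\cdot \LP(O(n^2D),O(nmD),L)\big)
\]
a solution $x_0\in\Q^n$ at $\delta=0$, and vectors $x_-,x_+\in\Q(\delta)^n$ that are solutions on $(-\epsilon_-,0)$ and $(0,\epsilon_+)$, respectively. Each of $\epsilon_-,\epsilon_+$ is the least positive root of an explicit nonzero polynomial, given in~\eqref{eq:range}, or is $\infty$ if that polynomial has no positive root.
\end{theorem}

This contains \cite[Theorem~1]{BGP22}, which uses $O(n^3mD^3)$ linear programs of the same size. The hardness results and the applications in~\cite{BGP22} are separate statements, and we do not reprove them.

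\subsection{Toy Example}

Fix a large $K$ and consider the constraints
\[
x-\delta\ge0,\qquad 1-Kx\ge0,
\]
which are feasible exactly when $\delta\le 1/K$. Putting $x=p/q$ and clearing the denominator gives the \emph{slacks} $p-\delta q$ and $q-Kp$. The easiest way to certify feasibility would be to make all coefficients of $q\neq0$ and of both slacks nonnegative. This is impossible, since it would give a solution for every $\delta>0$.

The negative coefficients can, however, be postponed. The pair $(p,q)=(\delta,1)$ has slacks $0$ and $1-K\delta$. Multiplying $p$ and $q$ by $1+K\delta+\dots+(K\delta)^4$ does not change $x$, and it turns the slacks into $0$ and $1-(K\delta)^5$. Now every coefficient of order at most $4$ is nonnegative.

\subsection{Sketch of Main Ideas}

\paragraph{Postponing Negative Coefficients.}
A polynomial is positive just to the right of $0$ when its first nonzero coefficient is positive. This condition is a disjunction, because the position of that coefficient is unknown. But $p$ and $q$ may be multiplied by a common factor, and one geometric sum makes the low-order coefficients of all slacks nonnegative at once. So the disjunctions can be replaced by plain linear inequalities. The algorithm never computes the factor: only its existence matters.

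\paragraph{Ignoring High-Order Coefficients.}
The unconstrained coefficients may cause $p/q$ to violate the PLP, but only by a high power of $\delta$. Cramer's rule shows that a PLP which can be solved this accurately can be solved exactly.

\paragraph{Finding a Solution.}
We turn as many inequalities as possible into equalities. Every remaining slack then has a positive low-order coefficient, which dominates the unconstrained ones.

\subsection{Outline}

Section~\ref{sec:related} compares this argument with earlier ones, and Section~\ref{sec:prelim} lists the standard facts that we use. The whole proof is in Section~\ref{sec:algo}.

\subsection{Related Literature}\label{sec:related}

\paragraph{Subspace Elimination.}
From~\cite{BGP22} we take the idea of treating each side of $0$ separately, with the coefficients of $p$ and $q$ as unknowns. Their proof bounds degrees through a limit formula for the pseudoinverse and tries each possible order of vanishing of $q$. It resolves the disjunctions with an algorithm called subspace elimination, accelerates that algorithm, and extracts a relative interior point. None of these steps is needed here. Allamigeon, Capetillo and Gaubert~\cite{ACG25} treat disjunctions of the same kind, under the name lexicographic polyhedra, also by a sequence of LPs.

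\paragraph{Substituting a Small $\delta$.}
The shortest earlier route to polynomial time that we know is to solve the LP at one tiny value $\delta_0$ \cite[Lemma~1]{BGP22}. In a similar spirit, Farina, Gatti and Sandholm~\cite{FGS18} decrease the parameter until an optimal basis becomes stable. The substitution argument needs bounds on the coefficients of minors and a bound on their roots, and recovering $x(\delta)$ from a basis needs linear algebra over $\Q(\delta)$. Moreover, $\delta_0$ must have $\Omega(nL)$ bits in the worst case \cite[Section~5.1]{BGP22}, so substitution alone does not give a bound in terms of LPs with $L$-bit entries. Our $K$ plays the role of $1/\delta_0$, but we never estimate it. The only quantities we have to bound explicitly are degrees.

\paragraph{Positivity Multipliers.}
Multiplying a positive polynomial so as to make its coefficients nonnegative is an idea of Poincar\'e and P\'olya; see~\cite{Pol28}. Dong~\cite{Don23} applies P\'olya's theorem to a homogeneous linear equation, to pass from solutions that are positive on $(0,\infty)$ to solutions with nonnegative coefficients. Lemma~\ref{lem:multiplier} is a local, truncated analogue of this step.

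\paragraph{Classical Linear Programming.}
The existence of rational function solutions goes back to~\cite{Jer73}, and series expansions have been used within the simplex method for these problems~\cite{FAA02}. Lemma~\ref{lem:rational} adapts the perturbation argument familiar from the ellipsoid method, with degrees in place of bit lengths. Tightening inequalities one at a time is the usual reduction from search to decision for LP. For both, see~\cite{GL81,Sch86}. What is new, to our knowledge, is the criterion by a single LP in Theorem~\ref{thm:criterion} and the resulting proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and Notation}

We write $A_i$ for the $i$th row of $A$, $\one$ for the all-ones vector, and $[f]_k$ for the coefficient of $\delta^k$ in a polynomial $f$. A statement holds \emph{at $0^+$} if it holds for all sufficiently small $\delta>0$. A nonzero polynomial is asymptotic to its lowest term as $\delta\to0$. In particular, at $0^+$ it has the sign of its first nonzero coefficient.

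\subsection{Linear Programming}

We use two textbook facts.
\begin{enumerate}
\item Suppose a nonempty polyhedron in $\R^k$ contains no line. Then any linear function that is bounded below on it attains its minimum at a vertex. A vertex is the unique solution of some $k$ of the defining inequalities, taken as equations \cite[Chapter~8]{Sch86}.
\item In polynomial time one can decide whether a rational system of linear inequalities is feasible, and find a rational solution if it is. This is Khachiyan's theorem \cite[Chapter~13]{Sch86}.
\end{enumerate}

\section{An Algorithm for Local Feasibility of 1-PLP}\label{sec:algo}

We work to the right of $0$ until the final step. Set
\[
N=(n+1)D .
\]
For $I\subseteq\{1,\dots,m\}$, let $P_I$ be the PLP obtained from $Ax\ge b$ by adding the reversed inequalities $-A_ix\ge-b_i$ for $i\in I$. Thus $P_\emptyset$ is the input.

The \emph{truncated program} $T_I$ has as unknowns the real coefficients of polynomials $p=(p_1,\dots,p_n)^\top$ and $q$ of degree at most $3N$. In terms of the slacks $f_i=A_ip-b_iq$, its constraints are
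\begin{equation}\tag{$T_I$}
\begin{aligned}
&[q]_k\ge0,\quad [f_i]_k\ge0 &&\text{for } 0\le k\le 2N \text{ and } 1\le i\le m,\\
&[q]_0+\dots+[q]_N=1,\\
&f_i=0\ \text{ as a polynomial} &&\text{for } i\in I.
\end{aligned}
\end{equation}
Since
\[
[f_i]_k=\sum_{j,l}[A_{ij}]_{k-l}\,[p_j]_l-\sum_l[b_i]_{k-l}\,[q]_l ,
\]
this is an ordinary LP, and each of its entries is, up to sign, $0$, $1$ or a coefficient of the input. It has $(n+1)(3N+1)=O(n^2D)$ variables and $O(mN)=O(nmD)$ constraints.

\begin{theorem}\label{thm:criterion}
If $T_I$ is feasible, then $P_I$ is feasible at $0^+$. Otherwise $P_I$ is infeasible at $0^+$.
\end{theorem}

We prove this in Sections~\ref{sec:rational} and~\ref{sec:truncation}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:output}.

\subsection{Rational Function Solution}\label{sec:rational}

Write $P_I$ as $A'x\ge b'$. We call it \emph{nearly feasible} if, for some constant $C\ge0$, the relaxed system
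\begin{equation}\label{eq:near}
A'(\delta)x+C\delta^{N+1}\one\ge b'(\delta)
\end{equation}
has a solution at each $\delta$ in some positive sequence tending to $0$.

\begin{lemma}\label{lem:rational}
If $P_I$ is nearly feasible, then there are polynomials $p=(p_1,\dots,p_n)^\top$ and $q$ of degree at most $N$ such that, at $0^+$, we have $q>0$ and $p/q$ solves $P_I$.
\end{lemma}

\begin{proof}
For each $\delta$ in the sequence, choose a closed orthant of $\R^n$ that contains a solution of~\eqref{eq:near}. Minimize $t$ over the pairs $(x,t)$ with $x$ in this orthant, $t\ge0$ and $A'(\delta)x+t\one\ge b'(\delta)$. This polyhedron contains no line, so the minimum is attained at a vertex, where $0\le t\le C\delta^{N+1}$. The vertex is the unique solution of $n+1$ equations chosen from
\[
x_j=0,\qquad t=0,\qquad A'_i(\delta)x+t=b'_i(\delta).
\]
There are finitely many choices, so we may pass to a subsequence on which the choice is the same. By Cramer's rule, along this subsequence
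\[
x=p(\delta)/q(\delta),\qquad t=r(\delta)/q(\delta),
\]
where $p_j$, $r$ and $q\ne0$ are fixed determinants of order $n+1$ with entries of degree at most $D$. They are therefore polynomials of degree at most $N$. Changing all their signs if necessary, we have $q>0$ at $0^+$.

Along the subsequence $r(\delta)=t\,q(\delta)=O(\delta^{N+1})$. Since $\deg r\le N$, this forces $r=0$. Hence each entry of $A'p-b'q$ is nonnegative at arbitrarily small $\delta>0$. Being a polynomial, it is nonnegative at $0^+$.
\end{proof}

\subsection{Reformulation as a Single Linear Program}\label{sec:truncation}

\begin{lemma}\label{lem:multiplier}
If $P_I$ is nearly feasible, then $T_I$ is feasible.
\end{lemma}

\begin{proof}
Take $p,q$ from Lemma~\ref{lem:rational}. The polynomials $q,f_1,\dots,f_m$ are nonnegative at $0^+$, and $f_i=0$ for $i\in I$. Let
\[
u=1+K\delta+\dots+(K\delta)^{2N}.
\]
For $f\in\{q,f_1,\dots,f_m\}$ and $k\le2N$,
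\[
[uf]_k=[f]_0K^k+[f]_1K^{k-1}+\dots+[f]_k .
\]
As a polynomial in $K$, the right side is zero or has a positive leading coefficient. So we can fix $K$ large enough that all these finitely many numbers are nonnegative.

The pair $(up,uq)$ has degree at most $3N$ and slacks $uf_i$, so it satisfies the first and third lines of $T_I$. Also, $uq$ has the same lowest term as $q$, so $[uq]_0+\dots+[uq]_N>0$. Dividing the pair by this sum gives a solution of $T_I$.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $(p,q)$ solve $T_I$, and let $J=\{i:[f_i]_0=\dots=[f_i]_{2N}=0\}$, so that $J\supseteq I$. Then $P_J$ is nearly feasible.
\end{lemma}

\begin{proof}
Choose $C$ so that, for $0<\delta\le1$, the terms of order above $2N$ in each of $q,f_1,\dots,f_m$ sum to at most $C\delta^{2N+1}$ in absolute value. Then at $0^+$,
\[
q\ge\delta^N-C\delta^{2N+1}\ge\tfrac12\delta^N,\qquad
f_i\ge-C\delta^{2N+1}\ \text{ for all } i,\qquad
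f_i\le C\delta^{2N+1}\ \text{ for } i\in J.
\]
The point $x=p/q$ has $A_ix-b_i=f_i/q$, so it violates no inequality of $P_J$ by more than $2C\delta^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $T_I$ is feasible, then $P_I$ is nearly feasible by Lemma~\ref{lem:converse}, and so it is feasible at $0^+$ by Lemma~\ref{lem:rational}. If $T_I$ is infeasible, then $P_I$ is not nearly feasible by Lemma~\ref{lem:multiplier}. In particular it is not feasible along any positive sequence tending to $0$, so it is infeasible at $0^+$.
\end{proof}

\subsection{Computing a Solution and its Range}\label{sec:output}

\begin{algorithm}[H]
\caption{Feasibility of a 1-PLP at $0^+$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{if} $T_\emptyset$ is infeasible \textbf{then return} ``infeasible''
\State $I\gets\emptyset$
\For{$i=1,\dots,m$}
  \State \textbf{if} $T_{I\cup\{i\}}$ is feasible \textbf{then} $I\gets I\cup\{i\}$
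\EndFor
\State \textbf{return} $I$ and any rational solution $(p,q)$ of $T_I$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:output}
If Algorithm~\ref{alg:main} returns $I$ and $(p,q)$, then
\begin{equation}\label{eq:range}
g=q\prod_{i\notin I}(A_ip-b_iq)
\end{equation}
is a nonzero polynomial, and $x=p/q$ satisfies $Ax\ge b$ on $(0,\epsilon)$. Here $\epsilon$ is the least positive root of $g$, or $\infty$ if there is none.
\end{lemma}

\begin{proof}
Enlarging $I$ only adds constraints to $T_I$, so an index that was rejected could not be accepted later. Hence the final $I$ is maximal, under inclusion, among the sets for which $T_I$ is feasible. Let $J\supseteq I$ be the set in Lemma~\ref{lem:converse}. By Lemmas~\ref{lem:converse} and~\ref{lem:multiplier}, $T_J$ is feasible, so $J=I$.

Thus $q$ and each $f_i$ with $i\notin I$ have a nonzero coefficient of order at most $2N$. All coefficients of these orders are nonnegative, so these polynomials are positive at $0^+$. They stay positive until the first positive root of their product $g$. The remaining slacks are identically zero.
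\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve three LPs: the system $A(0)x\ge b(0)$, the program $T_\emptyset$ for $(A(\delta),b(\delta))$, and the program $T_\emptyset$ for $(A(-\delta),b(-\delta))$. By Theorem~\ref{thm:criterion}, the PLP is locally feasible exactly when all three are feasible, and locally infeasible exactly when none is.

In the feasible case, the first LP gives $x_0$. By Lemma~\ref{lem:output}, Algorithm~\ref{alg:main} on $(A(\delta),b(\delta))$ gives $x_+=p/q$, and~\eqref{eq:range} gives $\epsilon_+$. On $(A(-\delta),b(-\delta))$ it likewise gives $x_-(\delta)=p(-\delta)/q(-\delta)$ and $\epsilon_-$. The whole computation consists of writing down and solving $O(m)$ linear programs, each with $O(n^2D)$ variables, $O(nmD)$ constraints and $L$-bit entries. By Khachiyan's theorem this takes polynomial time.
\end{proof}

\begin{remark}
As in \cite[Section~5.5]{BGP22}, $\epsilon$ is the first positive zero of the denominator or of a nonzero slack. The solution may remain valid past such a zero. To get the largest possible $\epsilon$, first divide $p$ and $q$ by $\gcd(p_1,\dots,p_n,q)$. Then keep from each slack in~\eqref{eq:range} only its factors of odd multiplicity. The real roots of the resulting polynomial are exactly the poles of $x$ and the sign changes of the slacks. Both steps are polynomial-time gcd computations.
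\end{remark}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BGP22}

\bibitem[ACG25]{ACG25}
X.~Allamigeon, P.~Capetillo and S.~Gaubert.
Computing the congestion phases of dynamical systems with priorities and application to emergency departments.
arXiv:2505.02729, 2025.

\bibitem[BGP22]{BGP22}
G.~Bresler, C.~Guo and Y.~Polyanskiy.
Linear programs with polynomial coefficients and applications to 1D cellular automata.
arXiv:2204.06357, 2022.

\bibitem[Don22]{Don23}
R.~Dong.
Solving homogeneous linear equations over polynomial semirings.
arXiv:2209.13347, 2022.

\bibitem[FAA02]{FAA02}
J.~A.~Filar, E.~Altman and K.~E.~Avrachenkov.
An asymptotic simplex method for singularly perturbed linear programs.
\emph{Operations Research Letters} 30, 2002.

\bibitem[FGS18]{FGS18}
G.~Farina, N.~Gatti and T.~Sandholm.
Practical exact algorithm for trembling-hand equilibrium refinements in games.
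In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[GL81]{GL81}
P.~G\'acs and L.~Lov\'asz.
Khachiyan's algorithm for linear programming.
\emph{Mathematical Programming Study} 14, 1981.

\bibitem[Jer73]{Jer73}
R.~G.~Jeroslow.
Asymptotic linear programming.
\emph{Operations Research} 21, 1973.

\bibitem[P\'ol28]{Pol28}
G.~P\'olya.
\"Uber positive Darstellung von Polynomen.
\emph{Vierteljahrsschrift der Naturforschenden Gesellschaft in Z\"urich} 73, 1928.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
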